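\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\labelenumi}{(\alph{enumi})}
\newcommand{\HH}{\mathbb H}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lap}{\lessapprox}

\begin{document}

\title{The Exact Regularity of SLE$_\kappa$ in the Parameter $\kappa$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We drive all the curves SLE$_\kappa$, $\kappa\in[0,4]$, by one Brownian motion and regard $\kappa\mapsto\gamma^\kappa$ as a path in the space of curves with the uniform norm. We compute the local H\"older exponent of this path simultaneously at all $\kappa\in(0,4)$, and its pointwise H\"older exponent at each fixed $\kappa\in(0,4)$. The path is continuously differentiable below $\kappa=2.456\ldots$ and locally absolutely continuous below $\kappa=8(\sqrt2-1)$, and neither threshold can be raised. It is continuous on the closed interval $[0,4]$. The proofs use complex values of $\kappa$ and a comparison with Bessel flows of non-positive dimension.
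\end{abstract}

\noindent{\em Keywords:} Schramm--Loewner evolution, Bessel flow, H\"older exponent, multifractal spectrum.

\noindent{\em AMS 2020 Subject Classification:} 60J67, 60G17, 30C35.

\section{Introduction}

This article determines how smoothly a simple SLE curve depends on its parameter. Let $W$ be a standard Brownian motion. Let $\gamma^\kappa$ be the trace, parametrized by capacity, of the chordal Loewner chain in the upper half plane $\HH$ driven by $\sqrt\kappa W$. For $T>0$ we study the map
\[
\Gamma:\ \kappa\longmapsto\gamma^\kappa|_{[0,T]}\in C([0,T],\mathbb C),
\]
where the target carries the uniform norm.

We use the two usual H\"older exponents, both of which may exceed one. The \emph{local exponent} of $\Gamma$ at $\kappa$ is the supremum of the $\sigma$ such that $\Gamma$ is of class $C^\sigma$ in a neighbourhood of $\kappa$. The \emph{pointwise exponent} is the supremum of the $\sigma$ such that $\|\Gamma(\kappa+h)-P(h)\|=O(|h|^\sigma)$ for some polynomial $P$ with coefficients in $C([0,T],\mathbb C)$. Set
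\[
\alpha(\kappa)=\frac{16(4-\kappa)}{\kappa(8+\kappa)}+1-s_+(\kappa),\qquad
s_+(\kappa)=\frac{4\kappa+\sqrt{8\kappa(2+\kappa)(8+\kappa)}}{(4+\kappa)^2},\qquad
\beta(\kappa)=\frac{8(8-\kappa)}{\kappa(8+\kappa)}.
\]

\begin{theorem}\label{main}
Almost surely the traces $\gamma^\kappa$ exist simultaneously for all $\kappa\in(0,4)$. Moreover:
\begin{enumerate}
\item Almost surely, for all $\kappa\in(0,4)$ and $T>0$, the local exponent of $\Gamma$ at $\kappa$ equals $\alpha(\kappa)$.
\item For each fixed $\kappa\in(0,4)$, almost surely, for all $T>0$, the pointwise exponent of $\Gamma$ at $\kappa$ equals $\beta(\kappa)$.
\end{enumerate}
\end{theorem}

The function $\alpha$ decreases strictly from $\infty$ to $0$ on $(0,4)$. Let $\kappa_n$ solve $\alpha(\kappa)=n$, so that $\kappa_1=2.456\ldots$ and $\kappa_2=1.84\ldots$ The solution of $\beta(\kappa)=1$ is $\kappa_*=8(\sqrt2-1)=3.313\ldots$

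\begin{corollary}\label{cor}
Almost surely:
\begin{enumerate}
\item For each $n\ge1$, $\Gamma$ is of class $C^n$ on $(0,\kappa_n)$ and on no subinterval of $(\kappa_n,4)$.
\item $\Gamma$ is locally absolutely continuous and almost everywhere differentiable on $(0,\kappa_*)$. On $(\kappa_*,4)$ it is almost nowhere differentiable and has infinite variation on every subinterval.
\end{enumerate}
\end{corollary}

Thus $\Gamma$ is $C^1$ but not $C^2$ near $\kappa=2$. At $\kappa=8/3$ and at $\kappa=3$ it is differentiable, but it is not Lipschitz in any neighbourhood. Although $\alpha(4)=0$, continuity survives at the critical value.

\begin{theorem}\label{closed}
Almost surely, $\gamma^\kappa$ exists and is a simple curve for all $\kappa\in[0,4]$, and $\gamma^\kappa(t)$ is jointly continuous in $(t,\kappa)\in[0,\infty)\times[0,4]$.
\end{theorem}

Our starting point is the paper of Beliaev, Shekhar and Margarint \cite{BSM}. They raise the problem of the continuity of $\Gamma$ on $[0,4]$. As a step towards it, they use Bessel flows to prove the continuity of the welding homeomorphisms. Theorem \ref{closed} settles that problem.

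For the traces, Johansson Viklund, Rohde and Wong \cite{JVRW} proved continuity on $[0,8(2-\sqrt3))$ and also treated large $\kappa$. Friz, Tran and Yuan \cite{FTY} reached $[0,8/3)$; see also \cite{BLM}. These works give H\"older bounds with exponents below one and no matching converse. Continuity in law for $\kappa<8$ is due to Kemppainen and Smirnov \cite{KS}, and continuity in probability for $\kappa\ne8$ is proved in \cite{FTY}. Tran \cite{Tran} showed that the trace depends holomorphically on a multiplier of the driving function when the driver has small $1/2$-H\"older norm, a condition that Brownian motion does not satisfy. We borrow from him the idea of making the parameter complex. We know of no earlier result on the differentiability of SLE in $\kappa$. We do not treat $\kappa>4$, or the behaviour exactly at $\kappa_n$ and $\kappa_*$.

\begin{remark}
The formulas have the following heuristic meaning. Suppose that the curve almost touches its own past, at relative distance $\eps$ in the sense of harmonic measure. As $\kappa$ varies, the point of near contact slides along the past and inherits its roughness. The curve has about $\delta^{-d}$ pieces of diameter $\delta$, where $d=1+\kappa/8$, and each has such a contact with probability $\eps^{8/\kappa-2}$. So the largest piece that has one has diameter $\eps^{(8/\kappa-2)/d}$. This is the first term of $\alpha$. The second term, $1-s_+$, is the optimal H\"older exponent of the uniformizing map of SLE$_\kappa$, found by Gwynne, Miller and Sun \cite{GMS}. At a fixed $\kappa$ the contact cannot be steered to the roughest point, and one gets $\beta=(8/\kappa-1)/d$ instead.
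\end{remark}

Section \ref{prelim} fixes notation and lists the results that we quote. Section \ref{technical} contains the technical lemmas. In Section \ref{field} we deduce the theorems from Propositions \ref{upper} and \ref{lower}, which are proved in Sections \ref{upper-proof} and \ref{lower-proof}.

\section{Preliminaries}\label{prelim}

We divide the Loewner equation by $\sqrt\kappa$ and use the parameter $b=2/\kappa$. A \emph{trajectory} with parameter $b$ is a solution $Z=X+iY\in\HH$ of
\begin{equation}\label{LE}
dZ_u=\frac b{Z_u}\,du-dW_u .
\end{equation}
A trajectory can always be continued backward to time $0$. For $u\le t$, let $f^b_{u,t}(z)$ be the value $Z_u$ of the trajectory with $Z_t=z$. Put $f_t^b=f^b_{0,t}$ and
\[
\eta^b(t)=\lim_{y\downarrow0}f_t^b(iy).
\]
If this limit exists for all $t$ and is continuous in $t$, then $\gamma^\kappa=\sqrt\kappa\,\eta^{2/\kappa}$ generates the chain \cite[Theorem 4.1]{RS}. A real solution of \eqref{LE}, run backward, is a Bessel process of dimension $1-2b$.

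Along a trajectory we use the notation
\[
K_u=\frac{|Z_u|}{Y_u}\ge1,\qquad d\ell=\frac{du}{|Z_u|^2}.
\]
For $u\le t$ we have the standard relations
\begin{equation}\label{basic}
\begin{gathered}
Y_u=Y_te^{b\ell[u,t]},\qquad Y_u^2\le Y_t^2+2b(t-u),\qquad |X_u|\le|X_t|+\osc_{[u,t]}W,\\
(f^b_{u,t})'(Z_t)=\exp\Big(b\int_u^t Z_v^{-2}\,dv\Big),\qquad
\frac{Y_t}{Y_u}\le|(f^b_{u,t})'(Z_t)|\le \frac{Y_u}{Y_t}.
\end{gathered}
\end{equation}
The word \emph{distortion} will refer to the following consequences of the Schwarz--Pick and Koebe theorems. The backward flow does not increase hyperbolic distance. At two points at bounded hyperbolic distance, the values of $\Im z$, of $|z|$, and of $|\Phi'(z)|$ for any univalent $\Phi$ on $\HH$ are comparable. If the distance is $o(1)$, then the ratios are $1+o(1)$.

Throughout, $a=2/\kappa>1/2$ is fixed, and $\alpha,\beta,s_+$ are evaluated at this $\kappa$. Then
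\[
d=1+\frac1{4a},\qquad \alpha=\frac{4a-2}d+1-s_+,\qquad\beta=\frac{4a-1}d .
\]
We also need the functions
\[
\zeta(r)=r-\frac{r^2}{4a},\quad \lambda(r)=\zeta(r)+\frac r{2a},\quad
\xi(s)=1-\frac{(2a+1)^2s^2}{4a(1+s)},\quad r(s)=\frac{(2a+1)s}{1+s}.
\]
Direct computation gives $\lambda(1)=d$, $\zeta(1)=2-d$, $\xi(s_+)=0$, $r(\frac1{2a})=1$ and
\begin{equation}\label{algebra}
\begin{gathered}
\lambda(r)+\zeta(r)-2=\frac{(r-1)(4a-r)}{2a},\qquad
s\lambda(r(s))-\frac{r(s)^2}{4a}=1-\xi(s),\\
\xi\Big(\frac1{2a}\Big)=d\Big(1-\frac1{2a}\Big).
\end{gathered}
\end{equation}
Moreover $\frac1{2a}<s_+<1$, so that $1<r(s_+)<a+\frac12$ and $\lambda(r(s_+))>d$.

For each fixed $b\ge1/2$, $\eta^b$ is almost surely a simple curve \cite{RS}. We quote four more facts about a fixed parameter.

\begin{lemma}\label{known}
\begin{enumerate}
\item \textup{\cite{Bef}} Almost surely $\eta^a[0,1/2]$ has Hausdorff dimension $d$.
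\item \textup{\cite[Corollary 1.3]{GMS}} Let $0<s<s_+$ and $F=f_1^a$. Almost surely the set of $x\in\mathbb R$ such that $F(x)\in\HH$ and $|F'(x+iy)|=y^{-s+o(1)}$ as $y\downarrow0$ has Hausdorff dimension $\xi(s)$.
\item \textup{\cite[Theorem 1.1]{RZ}} For distinct $x,x'$ in a compact subset of $(0,\infty)$, the probability that $\eta^a$ comes within distance $y$ of both is at most $C(y^2/|x-x'|)^{4a-1}$.
\item \textup{\cite{Sch}} For the trajectory with parameter $a$ and $Z_0=z$, the probability that $\arg Z_u\to\pi$ as $u\to\infty$ equals $c\int_0^{\arg z}(\sin\varphi)^{4a-2}\,d\varphi$.
\end{enumerate}
\end{lemma}

Part (b) is stated in \cite{GMS} for radii of the disc. A M\"obius map and distortion give the form above.

\section{Some Technical Lemmas}\label{technical}

In the first three statements $b$ lies in a fixed compact subset of $(0,\infty)$. We begin with a deterministic linearization of \eqref{LE}.

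\begin{lemma}\label{linear}
Let $Z$ be a trajectory with parameter $b$ on a compact interval, let $t_0$ be either endpoint, and let $U\ge1$ bound the $\ell$-measure of the interval. Put
\[
J_u=\exp\Big(-b\int_{t_0}^uZ_v^{-2}dv\Big),\qquad
V_u=\int_{t_0}^u\frac{J_u\,dv}{J_vZ_v},\qquad
\overline V_u=\Big|\int_{t_0}^u\frac{|J_u|\,dv}{|J_vZ_v|}\Big|.
\]
Let $w,h\in\mathbb C$ satisfy $e_u:=|wJ_u|+|h|\overline V_u\le\vartheta|Z_u|$ for all $u$, where $\vartheta U\le c$. Then the solution $\widetilde Z$ of \eqref{LE} with parameter $b+h$ and $\widetilde Z_{t_0}=Z_{t_0}+w$ exists on the whole interval, and
\[
\widetilde Z_u-Z_u=wJ_u+hV_u+O(\vartheta Ue_u).
\]
Its derivative with respect to the initial point is $J_ue^{O((\vartheta+|h|)U)}$. If $h$ is real, then $\widetilde Y_u/Y_u=e^{O((\vartheta+|h|)U)}\widetilde Y_{t_0}/Y_{t_0}$.
\end{lemma}

\begin{proof}
The difference $\Delta=\widetilde Z-Z$ solves $\Delta'=h/\widetilde Z-b\Delta/(Z\widetilde Z)$. As long as $|\Delta|\le3\vartheta|Z|$, the integrating factor $\exp(-b\int(Z\widetilde Z)^{-1})$ equals $J(1+O(\vartheta U))$. Variation of constants then gives the stated expansion. For small $c$ it yields $|\Delta|\le2\vartheta|Z|$, so the bound persists on the whole interval. The last two claims follow from $\widetilde Z/Z=1+O(\vartheta)$ and the exponential formulas in \eqref{basic}.
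\end{proof}

We will use two estimates of $V$. If $t_0$ is the right endpoint, then \eqref{basic} gives
\begin{equation}\label{Vback}
\overline V_u\le Y_u\int_u^{t_0}K\,d\ell .
\end{equation}
Next let $t_0$ be either endpoint, and suppose that $X>0$ and $U/\min K=o(1)$. Since $|Z^{-2}-|Z|^{-2}|=2K^{-1}|Z|^{-2}$, we get
\begin{equation}\label{Vflat}
J_u=(1+o(1))\frac{Y_u}{Y_{t_0}},\qquad V_u=(1+o(1))\,Y_u\int_{t_0}^uK\,d\ell,\qquad \overline V_u=(1+o(1))|V_u|.
\end{equation}
The integral here is oriented, so it is negative for $u<t_0$. Lemma \ref{linear} with $\vartheta=\tau/U$ and \eqref{Vback} give the following.

\begin{corollary}\label{analytic}
Suppose that $K\le K^*$ on $[u,t]$ and $\ell[u,t]\le U$, where $U\ge1$. Let $\tau\le c$. Then $h\mapsto f^{b+h}_{u,t}(Z_t)$ is holomorphic in the disc $|h|\le\tau/(K^*U^2)$. In this disc it stays within hyperbolic distance $O(\tau)$ of $Z_u$, and $(f^{b+h}_{u,t})'(Z_t)=(1+O(\tau))(f^b_{u,t})'(Z_t)$.
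\end{corollary}

The one-point martingale below is that of \cite{RS,Law}. The two-point version is the backward analogue of the martingales in \cite{SW}.

\begin{lemma}\label{mart}
Run two distinct trajectories $Z^1,Z^2$ with parameter $b$ backward from points $z_1,z_2$ at a time $t\le1$. Define $\lambda$ with $b$ in place of $a$. For real $r_1,r_2$,
\[
N_u=\big(|Z^1_u-Z_u^2|\,|Z^1_u-\overline{Z_u^2}|\big)^{-r_1r_2/(2b)}
\prod_{j=1,2}|(f^b_{u,t})'(z_j)|^{\lambda(r_j)}\,|Z^j_u|^{r_j}\,(Y^j_u)^{-r_j^2/(4b)}
\]
is a martingale as $u$ decreases. Let $\PP^r$ be the probability measure obtained by weighting with $N$ when $r_1=r$ and $r_2=0$. If $0<q<4b+1-2r$ and $v$ is a stopping time of the backward flow, then the first trajectory satisfies
\begin{equation}\label{tail}
\PP^r\Big[\max_{[0,v]}K\ge m\ \Big|\ Z^1|_{[v,t]}\Big]\le m^{-q}\big(K_v^q+C\log(2+1/\Im z_1)\big).
\end{equation}
\end{lemma}

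\begin{proof}
In backward time $dZ=dB-b\,Z^{-1}du$ for a Brownian motion $B$. Put $P_j=\Re(1/Z^j)$. Then $d\log|Z^j|=P_j\,dB-(b+\frac12)\Re (Z^j)^{-2}du$. The logarithms of $|f'(z_j)|$, $Y^j$ and $|Z^1-Z^2||Z^1-\overline{Z^2}|$ have derivatives $b\Re(Z^j)^{-2}$, $b|Z^j|^{-2}$ and $2bP_1P_2$. Since $2P_j^2=\Re(Z^j)^{-2}+|Z^j|^{-2}$, It\^o's formula gives $dN=N(r_1P_1+r_2P_2)\,dB$. The $P_j$ are bounded, so $N$ is a martingale.

Let $\varphi=\arg Z^1$. Under $\PP^r$, with respect to the clock $\ell$, it has drift $(2b+1-r)\sin\varphi\cos\varphi$ and quadratic variation rate $\sin^2\varphi$. Hence $K^q=(\sin\varphi)^{-q}$ has drift
\[
-\tfrac q2K^q\big[(4b+1-2r-q)\cos^2\varphi-\sin^2\varphi\big]\le C .
\]
By \eqref{basic}, $\ell[0,t]\le C\log(2+1/\Im z_1)$. Optional stopping gives \eqref{tail}.
\end{proof}

The next lemma produces near contacts for the forward flow.

\begin{lemma}\label{forward}
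Fix $A\ge1$ and $c_0>0$. Let $y$ be small, let $L\ge y^{-c_0}$, and let $\Sigma$ be a $y$-separated subset of $[\frac1{2A},2A]$. With probability at least $c|\Sigma|y^{4a-1}$ there is $x\in\Sigma$ such that the trajectory with parameter $a$ and $Z_0=x+iy$ reaches the imaginary axis, and the first such time $t$ satisfies
\begin{equation}\label{tame}
\ell[0,t]\le\log^2(1/y),\qquad K_v\le LK_u\quad\text{for }0\le u\le v\le t .
\end{equation}
\end{lemma}

\begin{proof}
Let $p=4a-1>1$, and let $E_x$ be the event that the axis is reached. By Lemma \ref{known}(d), $\PP[E_x]\ge cy^p$. In forward time, $K^{-q}$ has drift $\frac q2K^{-q}[(q-p)\cos^2\varphi-\sin^2\varphi]$ with respect to $\ell$, where $\varphi=\arg Z$. So $K_u^{-p}$ and $K_u^{-1}e^{c\ell[0,u]}$ are supermartingales.

The second supermartingale shows that $E_x$ occurs with $\ell[0,t]>\log^2(1/y)$ with probability $o(y^p)$. Suppose that $E_x$ occurs and the other condition in \eqref{tame} fails. Then for some dyadic $k\in[1,2K_0]$, the process $K$ is at most $k$ at some time, later at least $Lk/2$, and later equal to $1$. By the first supermartingale this has probability at most
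\[
\sum_k(k/K_0)^p(Lk/2)^{-p}\le Cy^pL^{-p}\log(1/y)=o(y^p).
\]
So the number $n_\Sigma$ of successful points has mean at least $c|\Sigma|y^p$.

On $E_x$, the negative axis together with the left side of $\eta^a[0,t]$ has harmonic measure $1/2$ from $x+iy$. Hence the curve comes within $Cy$ of $x$. By Lemma \ref{known}(c),
\[
\EE n_\Sigma^2\le\EE n_\Sigma+C|\Sigma|y^p\sum_{j\ge1}j^{-p}\le C\,\EE n_\Sigma .
\]
The Cauchy--Schwarz inequality completes the proof.
\end{proof}

The key step of \cite{BSM} is that the Bessel flow of dimension $0$ never escapes from the origin. The last lemma is a counterpart for complex trajectories, and it includes $\kappa=4$.

\begin{lemma}\label{lift}
Almost surely, for every $\tau>0$,
\[
\inf\{\Im f_t^b(iy):\ b\ge1/2,\ \tau\le t\le1,\ y>0\}>0 .
\]
\end{lemma}

\begin{proof}
For $k\ge1$ put $y_k=\exp(-2^k)$, $\rho_k=2^{-k}$ and $\mu(x)=x/(2(x^2+y_k^2))$. Reverse time from $1$, and let $B$ be the Brownian motion driving the backward flow. Let $R^\pm$ solve $dR^\pm=\pm dB-\mu(R^\pm)du$ on $[0,\infty)$, with reflection at $0$ and started at $0$.

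Consider a trajectory with $b\ge1/2$, run backward from the imaginary axis. While $Y\le y_k$, the drift of $X$ points to the origin and has size at least $\mu(|X|)$. Since $\mu$ is Lipschitz, Gronwall's inequality gives $-R^-\le X\le R^+$ during this period. Let $m_k$ be the Lebesgue measure of the set of times in $[0,1]$ at which $\max(R^+,R^-)>\rho_k$. The period during which $y_{k+1}\le Y\le y_k$ has $\ell$-measure at most $2^{k+1}$. Its length is therefore at most
\[
m_k+2^{k+1}(\rho_k^2+y_k^2)\le m_k+2^{2-k}.
\]
This bound is the same for all trajectories, so it suffices to show that $\sum m_k<\infty$.

Let $\eps_k=2\log(1/\rho_k)/\log(\rho_k/y_k)=O(k2^{-k})$ and $g=\eps_k1_{[0,\rho_k]}-1_{(\rho_k,1/\rho_k]}$. Define $G$ by $G(0)=0$ and
\[
G'(x)=2\sqrt{x^2+y_k^2}\int_0^x\frac{g(v)\,dv}{\sqrt{v^2+y_k^2}} .
\]
Then $G'(0)=0$ and $\frac12G''-\mu G'=g$, and $G'\ge0$ by the choice of $\eps_k$. It\^o's formula gives $0\le\EE G(R_1^\pm)=\EE\int_0^1g(R^\pm_u)\,du$. So the mean time spent by $R^\pm$ in $(\rho_k,1/\rho_k]$ is at most $\eps_k$, which is summable. Finally, $R^\pm\le\osc_{[0,1]}W\le1/\rho_k$ for all large $k$.
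\end{proof}

\section{Construction and regularity of the field $\gamma^\kappa(t)$}\label{field}

For the trajectory with parameter $b$ and $Z_t=iy$, define
\[
D(t,y,b)=y\,|(f_t^b)'(iy)|,\qquad K^*(t,y,b)=\max_{[0,t]}K .
\]
Our theorems rest on two propositions, whose proofs occupy the last two sections.

\begin{proposition}\label{upper}
Let $0<\sigma<\alpha$ and $0<\sigma'<\beta$. There are a compact interval $I$ centred at $a$ and $c>0$ such that almost surely, for all large $n$ and with $y=2^{-n}$:
\begin{enumerate}
\item $D\,(K^*)^\sigma\le2^{-cn}$ for all $t\in[0,1]$ and $b\in I$;
\item $D\,\min(K^*,|b-a|^{-1})^{\sigma'}\le2^{-cn}$ for all $t\in[0,1]$ and $b\in I$;
\item $\int_I\sup_{t\le1}D\,(K^*)^{\sigma'}\,db\le2^{-cn}$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{lower}
\begin{enumerate}
\item Let $\sigma>\alpha$. Almost surely there are sequences $b_k\to a$, $h_k\downarrow0$ and $u_k\in[0,1]$ such that, for every $N$,
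\[
h_k^{-\sigma}\inf_{\deg P\le N}\ \sup_{|b-b_k|\le h_k}|\eta^b(u_k)-P(b)|\longrightarrow\infty .
\]
\item If $\sigma>\beta$, the same holds with $b_k=a$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}]
By scaling and monotonicity in $T$ we may take $T=1$. The exponents of $\Gamma$ are those of $b\mapsto\eta^b$. Put
\[
\Delta_n(t,b)=f_t^b(i2^{-n})-f_t^b(i2^{1-n}),
\]
which is a smooth function of $b$ with values in $C([0,1],\mathbb C)$. Fix $t$ and $n$. Write $D(b)=D(t,2^{-n},b)$ and $\varrho(b)=c/(n^2K^*(t,2^{-n},b))$. Apply Corollary \ref{analytic}, with $U=Cn$, at each point of the segment $[i2^{-n},i2^{1-n}]$. It shows that $\Delta_n(t,\cdot)$ is holomorphic and bounded by $CD(b)$ in the disc of radius $\varrho(b)$ about $b$. It also shows that $\varrho$ is comparable to $\varrho(b)$ at the real points of this disc. By Cauchy's estimate,
\begin{equation}\label{cauchy}
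|\partial_b^j\Delta_n(t,b)|\le C_jD(b)\varrho(b)^{-j},\qquad j\ge0 .
\end{equation}

Let $\sigma<\alpha$ be positive and not an integer, let $j=\lfloor\sigma\rfloor$, and let $b,b'\in I$. If $|b-b'|\le\frac12\max(\varrho(b),\varrho(b'))$, use \eqref{cauchy} of order $j+1$ between the two points. Otherwise use \eqref{cauchy} of order $j$ at each of them. In both cases
\[
|\partial_b^j\Delta_n(t,b)-\partial_b^j\Delta_n(t,b')|\le C|b-b'|^{\sigma-j}\sup_ID\varrho^{-\sigma}.
\]
By Proposition \ref{upper}(a), $\sum_n\Delta_n$ converges in $C^\sigma(I;C([0,1],\mathbb C))$. By distortion, $f_t^b(iy)$ then converges uniformly as $y\downarrow0$. So the traces exist for all $b\in I$ and are $C^\sigma$ in $b$. For each rational $\sigma$, countably many such intervals cover $\{b>1/2:\alpha(2/b)>\sigma\}$. This gives existence for all $\kappa\in(0,4)$ and shows that the local exponent is everywhere at least $\alpha(\kappa)$. Proposition \ref{lower}(a) at all rational $a$, and the continuity of $\alpha$, give the reverse inequality everywhere.

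For (b), let $0<\sigma'<\beta$, let $P_n$ be the Taylor polynomial of $\Delta_n$ at $a$ of degree $\lfloor\sigma'\rfloor$, and put $\eps=|b-a|$. If $\eps\le\varrho(a)/2$, then $|\Delta_n-P_n|\le CD(a)(\eps/\varrho(a))^{\sigma'}$ at $(t,b)$. Otherwise $|P_n|$ satisfies this bound. In that case we also have $\varrho(b)\le C\eps$, because either $\varrho(b)<\eps$ or $\varrho(b)$ is comparable to $\varrho(a)$. Hence $K^*(t,2^{-n},b)\ge c/(n^2\eps)$, while $|\Delta_n(t,b)|\le CD(b)$. In both cases Proposition \ref{upper}(b) gives
\[
|\Delta_n(t,b)-P_n(t,b)|\le Cn^{2\sigma'}2^{-cn}\eps^{\sigma'} .
\]
The coefficients of the $P_n$ are summable in the uniform norm by \eqref{cauchy}. So the pointwise exponent is at least $\beta$. By Proposition \ref{lower}(b) it is at most $\beta$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Part (a) follows from Theorem \ref{main}(a). The statements on differentiability in (b) follow from Theorem \ref{main}(b) and Fubini's theorem. So does the statement on infinite variation, since a path of finite variation has pointwise exponent at least $1$ almost everywhere. If $\beta>1$, then \eqref{cauchy} and Proposition \ref{upper}(c) give $\sum_n\int_I\|\partial_b\Delta_n\|_\infty\,db<\infty$, and hence absolute continuity.
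\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
By scaling we may restrict to $t\le1$. Existence at $\kappa=4$ is in \cite{RS}, and continuity at $\kappa=0$ is in \cite[Theorem 1.1]{JVRW}. Let $u<t$ with $u$ rational, and let $b\ge1/2$. Lemma \ref{lift}, applied to $W_{u+\cdot}-W_u$, and \eqref{basic} show that
\[
\eta^b(t)=f_u^b(w),\qquad |w|\le\osc_{[u,t]}W+\sqrt{2b(t-u)} .
\]
Here $\Im w$ has a positive lower bound, which is uniform in $b$ and in $t$ away from $u$. In particular $\eta^b(t)\notin\mathbb R\cup\eta^b[0,u]$, so all the curves are simple.

It remains to consider $b_k\to1/2$ and $t_k\to t$. The case $t=0$ follows from \eqref{basic}. Otherwise fix a rational $u<t$. The corresponding points $w_k$ stay in a compact subset of $\HH$, on which $f_u^{b_k}\to f_u^{1/2}$ uniformly. So every limit point of $\eta^{b_k}(t_k)$ equals $f_u^{1/2}(w)$ for some $w\in\HH$ with $|w|\le\osc_{[u,t]}W+\sqrt{t-u}$. Since $\eta^{1/2}$ is simple, the sets $\mathbb R\cup\eta^{1/2}[0,u]$, $u\le1$, are uniformly locally connected. The maps $f_u^{1/2}$ are therefore equicontinuous up to the boundary \cite[Section 2.2]{Pom}. Letting $u\uparrow t$ shows that the limit point is $\eta^{1/2}(t)$.
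\end{proof}

\section{Proof of Proposition \ref{upper}}\label{upper-proof}

We write $F\lap G$ if, for every $\tau>0$, the inequality $F\le2^{\tau n}G$ holds for all large $n$ once $I$ is short enough. The bound is uniform in the other variables, and it is meant almost surely when $F$ or $G$ is random. By Markov's inequality and the Borel--Cantelli lemma, such bounds on the means of $O(n)$ nonnegative variables imply the same bounds on the variables.

Let $\mathcal G_n$ be the set of pairs $(t,y)$ with $y\in\{1,\frac12,\dots,2^{-n}\}$ and $t\in[0,1]\cap(y/n)^2\mathbb Z$. Let $\Omega_n$ be the event that, for all $h\ge8^{-n}$, $W$ oscillates by at most $n\sqrt h$ on every subinterval of $[0,1]$ of length at most $h$. Then $\PP[\Omega_n^c]\le e^{-cn^2}$ for large $n$. On $\Omega_n$, a trajectory with $b\in I$ and $Z_t=iy$, where $t\le1$ and $2^{-n}\le y\le1$, satisfies on $[0,t]$
\[
\ell[0,t]\le Cn,\qquad |Z|\le CnH,\qquad K^*\le4^n,\qquad 8^{-n}\le D\le C,\qquad\text{where }H=\sqrt{t+y^2}.
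\]
Thus, up to $\lap$, exponents that depend on $b$ may be replaced by their values at $a$. By \eqref{basic} and distortion, on $\Omega_n$ the quantities $D$ and $K^*$ change by bounded factors when $y$ and then $t$ are rounded down to $\mathcal G_n$. By Corollary \ref{analytic},
\begin{equation}\label{stable}
\text{$D$ and $K^*$ change by bounded factors when $b$ moves by at most $c/(n^2K^*)$.}
\end{equation}

\medskip\noindent\textbf{Step 1: comparison with the real Bessel flow.}
Let $(t,\rho)\in\mathcal G_n$ and $1\le m\le4^n$. Let $E(t,\rho,m)$ be the event that some trajectory with $b\in I$ and $Z_{t'}=iy$, where $t'\le1$ and $2^{-n}\le y\le1$, has $|Z_v|\ge\rho$ and $K_v\ge m$ at a time $v\in[t,t+\rho^2]$ with $v\le t'$. This event is independent of $W|_{[0,t]}$. We claim that, for $1/2<a'<\min I$,
\begin{equation}\label{flat}
\PP[E(t,\rho,m)]\le Cn^5m^{2-4a'} .
\end{equation}

Choose $k_0>1$ with $b(1-k_0^{-2})\ge a'$ on $I$. We may assume that $m>4k_0+1$ and that $\Omega_n$ holds. Let $v_0$ be the first time after $v$ at which $K=k_0$. On $[v,v_0]$ the sign of $X$ is constant, say positive. Let $v_*$ maximize $|Z|$ on $[v,v_0]$. Since $Y$ decreases in forward time, $K_{v_*}\ge m$. Choose dyadic numbers $x,\bar\rho$ with
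\[
x/2<|Z_{v_0}|\le x,\qquad \bar\rho\le|Z_{v_*}|<2\bar\rho .
\]
Then $2^{-n}\le x\le\bar\rho\le Cn$ and $v_0-t\le\rho^2+4\bar\rho^2\ell[v,v_0]\le Cn\bar\rho^2$. Round $v_0$ down to a multiple $v_1$ of $(x/n)^2$. On $[v_1,v_0]$ we have $|X|\le2x$ and $Y\ge x/(2k_0)$, so $K<m$ there. Hence $v_*<v_1$.

Let $R$ be the real solution with parameter $a'$, run backward from $R_{v_1}=2x$. On $[v_*,v_1]$ we have $b/|Z|^2\ge a'/X^2$. So on this interval $X\le R$ and $Y_u\ge Y_{v_1}\exp(a'\int_u^{v_1}R^{-2})$. By It\^o's formula,
\[
R_u^2\Big(R_u\exp\Big(-a'\int_u^{v_1}R^{-2}\Big)\Big)^{4a'-2}
\]
is a nonnegative local martingale in backward time, until $R$ hits zero. It starts at $(2x)^{4a'}$, and at time $v_*$ it is at least $c\bar\rho^2(mx)^{4a'-2}$. For given $(x,\bar\rho,v_1)$, it reaches this level with probability at most $Cx^2\bar\rho^{-2}m^{2-4a'}$. There are $O(n^2)$ pairs $(x,\bar\rho)$, and $O(n^3\bar\rho^2/x^2)$ values of $v_1$ for each. This proves \eqref{flat}.

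\medskip\noindent\textbf{Step 2: the final height.}
Call $(t,y,b)$ \emph{regular} if its trajectory satisfies $Y_0\ge n^{-C_1}H$ and $|Z|\le n^2H$ on $[0,t]$. This depends only on $W|_{[0,t]}$. If $C_1$ is large, then almost surely, for large $n$, all triples with $(t,y)\in\mathcal G_n$ and $b\in I$ are regular.

Indeed, on $\Omega_n$ only the bound on $Y_0$ is in question, and it is trivial if $t\le Cny^2$. Otherwise, since $t=\int_0^t|Z|^2d\ell$, there are $v\le t$ and a dyadic $\rho\in[2^{-n},1]$ with $\rho^2\asymp t/n$ and $|Z_v|\ge\rho$. If the bound fails, then $K_v\ge\rho/Y_0\ge n^{C_1-1}$. So one of the $O(n^4)$ events $E(t'',\rho,n^{C_1-1})$ with $t''\le Cn\rho^2$ occurs. By \eqref{flat} their total probability is summable in $n$.

\medskip\noindent\textbf{Step 3: one-point bounds.}
The one-point martingale of Lemma \ref{mart} is $|f'|^{\lambda}Y^{\zeta}K^r$. By \eqref{tail}, for $r\ge0$ and $0<q\le4a+1-2r$,
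\begin{equation}\label{onepoint}
\EE\big[D^{\lambda(r)}(K^*)^q;\ \text{regular}\big]\lap y^{\lambda(r)+\zeta(r)}H^{-\zeta(r)} .
\end{equation}
The endpoint value of $q$ is allowed because $K^*\le4^n$. For fixed $y$ and $0\le\zeta<2$, the sum of $H^{-\zeta}$ over the grid times $t$ is at most $Cn^2y^{-2}$.

Take $q=1$ and $r$ slightly larger than $1$. Then $\lambda(r)+\zeta(r)>2$ by \eqref{algebra}. Sum \eqref{onepoint} over $t$, integrate over $b$, and use \eqref{stable}. This gives, almost surely for large $n$,
\begin{equation}\label{small}
D(t,2^{-n},b)\le2^{-c_1n}\qquad(t\le1,\ b\in I),
\end{equation}
where $c_1>0$ depends only on $a$ once $I$ is short.

Now take $r=1$ and $q=4a-1$. For an interval $I'\subset I$ put
\[
S_{I'}(t,y)=\int_{I'}D^d(K^*)^{4a-1}1_{\text{regular}}\,db .
\]
We obtain
\begin{equation}\label{sum}
\EE\sum_{\mathcal G_n}S_{I'}(t,y)\lap|I'|,\qquad\text{and}\qquad
\sum_{\mathcal G_n}D^d(K^*)^{4a-1}\lap1\quad\text{at }b=a .
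\end{equation}
Since $4a-1=\beta d$, it follows that $\int_I\sup_tD\,(K^*)^\beta db\lap1$ for $y=2^{-n}$. Interpolation with \eqref{small} proves (c).

For (b), let $\eps$ be the least dyadic number that is at least $\max(|b-a|,1/K^*)$. It takes $O(n)$ values. Apply \eqref{stable} and \eqref{sum} with $I'=I\cap[a-2\eps,a+2\eps]$. We get $D^d(K^*)^{4a-2}\lap\eps$. Since $K^*\ge1/\eps$, this gives $D\lap\eps^\beta$. Interpolation with \eqref{small} proves (b).

\medskip\noindent\textbf{Step 4: near contacts occur only in small pieces.}
The event $E(t,\rho,m)$ is independent of $S_I(t,\rho)$. By \eqref{flat} and \eqref{sum}, for all dyadic $m\le4^n$,
\[
\sum_{\mathcal G_n}1_{E(t,\rho,m)}S_I(t,\rho)\lap m^{2-4a}.
\]
By \eqref{stable} and Step 2, $D(t,\rho,b)^d\lap S_I(t,\rho)$ for every $b\in I$. Hence every trajectory with $b\in I$, run backward from $i2^{-n}$ at a time in $[0,1]$, satisfies
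\begin{equation}\label{piece}
K_v\ge m\quad\Longrightarrow\quad D(v,|Z_v|,b)\lap\delta_m:=m^{-(4a-2)/d}.
\end{equation}
Here we have rounded $(v,|Z_v|)$ down to $\mathcal G_n$. If $|Z_v|>1$, we first replace it by $1$, which costs a power of $n$ by Koebe's theorem.

\medskip\noindent\textbf{Step 5: the two-point bound.}
Let $r=r(s_+)>1$ and $\lambda=\lambda(r)>d$. Fix $b\in I$, $y=2^{-n}$, a grid time $t$ and a dyadic $m\ge2$. Run $Z$ backward from $Z_t=iy$. Let $v$ be the first time reached at which $K=m$; it exists on the event $\{K^*\ge m\}$. Put
\[
\rho=|Z_v|,\qquad\delta=D(v,\rho,b),\qquad
\Theta=\frac{y|(f^b_{v,t})'(iy)|}{Y_v}\le1,\qquad D_1=Y_v|(f_v^b)'(Z_v)| .
\]
Then $D=\Theta D_1$. Up to the replacement of $b$ by $a$ in the exponents, the one-point martingale with $r_1=1$ starts at $y^{2-d}$ and equals $\Theta^d\rho^2/(my^d)$ at time $v$. By \eqref{tail},
\begin{equation}\label{first}
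\EE[\Theta^d\rho^2;\ K^*\ge m]\lap y^2m^{2-4a}=y^2\delta_m^d .
\end{equation}

From time $v$ backward we use the two-point martingale with $z_1=Z_v$, $z_2=i\rho$, $r_1=r$ and $r_2=1-r<0$. Put $g=-r_1r_2/(2a)>0$. Then
\[
\lambda(r_1)+\lambda(r_2)=d-g,\qquad \frac{r_1^2+r_2^2}{4a}=\frac1{4a}+g .
\]
At the start, $N_v\lap\rho^{2-d+g}m^{r^2/(4a)}$. At time $0$ the two derivatives have moduli $mD_1/\rho$ and $\delta/\rho$. Since $|z_1-z_2|\ge\rho/2$, Koebe's quarter theorem gives $|Z_0^1-Z_0^2|\ge\delta/8$. On $\Omega_n$, for a regular triple, we also have $|Z_0^1|,|Z_0^2|\lap H\lap Y_0^1\le|Z^1_0-\overline{Z_0^2}|$. Therefore
\[
D_1^\lambda\,\delta^{d-\lambda}\,m^\lambda\rho^{g-d}H^{2-d}\lap N_0 .
\]
Take the conditional expectation at time $v$, and use $\Theta^\lambda\le\Theta^d$ and \eqref{first}. By \eqref{algebra}, $r^2/(4a)=\lambda s_+-1$. We get
\[
\EE\big[D^\lambda\delta^{d-\lambda};\ K^*\ge m,\ \Omega_n,\ \text{regular}\big]
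\lap y^2H^{d-2}\,\delta_m^d\,m^{-1-\lambda(1-s_+)} .
\]
Sum over $t$, integrate over $b$, and pass to an almost sure bound. By \eqref{piece} we have $\delta^{\lambda-d}\lap\delta_m^{\lambda-d}$. Hence, for all dyadic $m\ge2$,
\[
\sum_t\int_ID^\lambda1_{\{K^*\ge m\}}\,db\lap\delta_m^\lambda m^{-1-\lambda(1-s_+)}=m^{-1-\lambda\alpha}.
\]
Given $(t,b)$ with $K^*$ large, take for $m$ a dyadic number comparable to a small multiple of $K^*$. Then \eqref{stable} gives $D\,(K^*)^\alpha\lap1$. This is trivially true when $K^*$ is bounded. Interpolation with \eqref{small} proves (a). \qed

\section{Proof of Proposition \ref{lower}}\label{lower-proof}

We prove both parts together. In case (a), let $\chi=1$ and take $s<s_+$ close to $s_+$. In case (b), let $s=1/(2a)$ and $\chi=\xi(s)$. The number $(4a-1-\chi)/d+1-s$ is close to $\alpha$ in case (a), and it equals $\beta$ in case (b) by \eqref{algebra}. So we can fix $\theta>0$ with
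\begin{equation}\label{theta}
\theta(4a-1-\chi)<d,\qquad \frac1\theta+1-s<\sigma .
\end{equation}
We then fix a sufficiently small $\nu>0$. For $\eps>0$ we write $L=\eps^{-\nu}$.

Let $I$ be an interval as in Proposition \ref{upper}. We saw in Section \ref{field} that Proposition \ref{upper} makes $b\mapsto\eta^b(1)$ continuous on $I$. By Lemma \ref{lift} it takes values in $\HH$. Fix a compact set $\mathcal K\subset C(I,\HH)$ that contains this function with probability at least $1/2$.

\medskip\noindent\textbf{Step 1: contacts at unit scale.}
Let $F=f_1^a$, and let $A$ be a large constant. Consider $y\in[\eps^{1+\nu},\eps]$ and $x\in[1/A,A]$. Let $x'$ satisfy $|x'-x|\le L^{-4}$ in case (a), and $x'=x$ in case (b). Let $Z^-$ on $[0,1]$ and $Z^+$ on $[1,\infty)$ be the trajectories with parameter $a$ and
\[
Z_1^-=x+iy,\qquad Z_1^+=x'+iy .
\]
We call $(x,x',y)$ an \emph{$\eps$-contact} if the following conditions hold.
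\begin{itemize}
\item[(C1)] $|F(x+iy)|\le A$, $\Im F(x+iy)\ge1/A$, $y^{-s+\nu^2}\le|F'(x+iy)|\le y^{-s-\nu^2}$, and $X^-\in[x/2,2x]$ on $[1-1/A,1]$.
\item[(C2)] $|F'(x+iy)|\ge2^{s/2}|F'(x+2iy)|$.
\item[(C3)] $K^-_u\le LK^-_v$ for $0\le u\le v\le1$.
\item[(C4)] $Z^+$ first reaches the imaginary axis at a finite time $t_3$, with $\ell[1,t_3]\le\log^2(1/y)$ and $K_v^+\le LK_u^+$ for $1\le u\le v\le t_3$.
\item[(C5)] Put $y_3=Y^+_{t_3}$, $t_4=t_3+y_3^2$ and $w(b)=\lim_{y'\downarrow0}f^b_{t_3,t_4}(iy')$. Then $w/y_3\in\mathcal K$.
\end{itemize}
By (C4), $|Z^+|\le CL$ on $[1,t_3]$, so $t_4\le L^3$ for small $\eps$. The existence of a contact thus depends only on $W|_{[0,L^3]}$. We claim that, for suitable $A$ and all small $\eps$,
\begin{equation}\label{contact}
\PP[\text{there is an $\eps$-contact}]\ge\eps^{4a-1-\chi+C_2\nu},
\end{equation}
where $C_2$ depends only on $a$.

Let $\Lambda_A$ be the set of $x\in[1/A,A]$ that satisfy (C1) for all $y\le1/A$. These sets increase with $A$, and their union contains the positive part of the set in Lemma \ref{known}(b). By reflection symmetry, the union has dimension at least $\xi(s)$ with probability at least $1/2$. We can therefore fix $A$ so that, with probability at least $1/A$, the $(\xi(s)-\nu^2)$-dimensional Hausdorff content of $\Lambda_A$ is at least $1/A$. Suppose that this occurs.

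Each $x\in\Lambda_A$ satisfies (C2) for some dyadic $y\in[\eps^{1+\nu},\eps]$. Otherwise $|F'(x+iy)|$ would grow by a factor at most $C\eps^{-\nu s/2}$ across this range, which contradicts (C1) when $\nu<s/6$. Since there are $O(\log(1/\eps))$ such $y$, for one of them we find a $y$-separated set of at least $y^{-\xi(s)+2\nu^2}$ points satisfying (C1) and (C2).

Suppose that such a point violates (C3). By distortion, the nearest point of $y\mathbb Z$, taken at height $y$, has $|F'|\ge cy^{-s+\nu^2}$, $\Im F\ge c$, and $K_u\ge cLK_v$ for some $u\le v$. Let $r=r(s)$, and note that $4a+1-2r>1$. Apply \eqref{tail} with $q=1$ at the first backward time at which $K\le k$, for each dyadic $k\in[1,C/y]$. This shows that the last of the three events has $\PP^r$-probability at most $CL^{-1}\log^2(1/y)$. The martingale starts at a value of order $y^{-r^2/(4a)}$. By \eqref{algebra}, the mean number of these lattice points is at most
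\[
Cy^{-1+\lambda(r)(s-\nu^2)-r^2/(4a)}L^{-1}\log^2(1/y)
=Cy^{-\xi(s)-\lambda(r)\nu^2}L^{-1}\log^2(1/y)\le y^{-\xi(s)+3\nu^2},
\]
because $L\ge y^{-\nu/2}$ and $\nu$ is small. We apply Markov's inequality for each $y$. With probability at least $1/(2A)$, there is then a $y$ for which at least $\frac12y^{-\xi(s)+2\nu^2}$ points, $y$-separated, satisfy (C1)--(C3).

Condition on $W|_{[0,1]}$. In case (b), let $\Sigma$ be this set of points. In case (a), pick one of them, $x$, and let $\Sigma$ be a maximal $y$-separated subset of $[x-L^{-4},x+L^{-4}]$. By Lemma \ref{forward}, (C4) holds for some $x'\in\Sigma$ with probability at least $c|\Sigma|y^{4a-1}$. At the first time at which this happens, the strong Markov property and scaling give (C5) with probability at least $1/2$. This proves \eqref{contact}.

\medskip\noindent\textbf{Step 2: contacts at small scales.}
Given $n$ and a dyadic $\delta\le2^{-c_1n}$, put $\rho=2^{-n}$ and $\eps=\delta^\theta$, so that $L=\delta^{-\theta\nu}$. A \emph{grid time of level $n$} is a $t\le1/2$ with $(t,\rho)\in\mathcal G_n$. Call it \emph{good} if $D(t,\rho,a)\ge\delta$ and $K^*(t,\rho,a)\le L$. We claim that almost surely, for infinitely many $n$, there is a $\delta$ with at least $\delta^{-d}/(2L)$ good times.

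By \eqref{sum}, at most $2^{o(n)}\delta^{-d}L^{-(4a-1)}=o(\delta^{-d}/L)$ grid times have $D\ge\delta$ and $K^*>L$. So if the claim fails, then for all large $n$ and all $\delta$, at most $\delta^{-d+\theta\nu}$ grid times have $D\ge\delta$. Choose $p\ge1$ with $d-\theta\nu<p<d$. By \eqref{small}, the sum $Q_n$ of $D^p$ over the grid times of level $n$ then decays exponentially. These times cut $[0,1/2]$ into cells. By distortion, the image under $\eta^a$ of a cell of level $n$ has diameter at most $C\sum_{k\ge n}\max D(t,2^{-k},a)$. Here the maximum is over the left endpoints $t$ of the cells of level $k$ that meet the given cell. By Minkowski's inequality, the $p$-th powers of these diameters sum to at most $C(\sum_{k\ge n}Q_k^{1/p})^p$, which tends to $0$. This contradicts Lemma \ref{known}(a) and proves the claim.

For fixed $(n,\delta)$, select good times greedily from left to right, keeping gaps of at least $L^3\rho^2$. The selected times are stopping times. At each selected time $t$, test whether the Brownian motion $\rho^{-1}(W_{t+\rho^2\cdot}-W_t)$ has an $\eps$-contact. If there are $\delta^{-d}/(2L)$ good times, then at least $c\delta^{-d}n^{-2}L^{-4}$ tests are made. By \eqref{contact} and \eqref{theta}, the probability that so many tests are made and all fail is at most $\exp(-\delta^{-c})$, provided that $\nu$ is small. This bound is summable over $(n,\delta)$.

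Almost surely, therefore, there is a sequence of pairs $(n,\delta)$, with $n\to\infty$, each having at least $\delta^{-d}/(2L)$ good times and a contact after some good time $t_0$. From now on we argue deterministically along this sequence. Counting grid times gives $\delta\ge8^{-n}$. Hence $L^3\rho^2\to0$ if $\nu$ is small, and the contact ends before time $1$.

\medskip\noindent\textbf{Step 3: the geometry of a contact.}
We undo the scaling, keep the names $Z^\pm,t_3,t_4,w$, and continue $Z^-$ back to time $0$. At the time $t_*=t_0+\rho^2$ we have $Z^-_{t_*}=\rho(x+iy)$ and $Z^+_{t_*}=\rho(x'+iy)$. The $\ell$-measures of $[0,t_*]$ and $[t_*,t_3]$ are at most $U=Cn^2$, whereas $L$ grows exponentially in $n$.

Let $t_1$ be the last time before $t_*$ with $K^-=L$, and let $t_2$ be the first time after $t_*$ with $K^+=L$. By (C1), $t_0<t_1<t_*-\rho^2/A$, and $Z^-_{t_0}$ is at bounded hyperbolic distance from $i\rho$. Use $Z^-$ before $t_*$ and $Z^+$ after it. By (C1), (C3), (C4) and the goodness of $t_0$,
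\begin{equation}\label{profile}
\begin{gathered}
K\le CL^2\ \text{ on }[0,t_1]\cup[t_2,t_3],\qquad X>0\text{ and }K\ge L/2\ \text{ on }[t_1,t_2],\\
\int_{t_1}^{t_*}K\,d\ell\ge\frac cy .
\end{gathered}
\end{equation}
Write $z_1=x_1+iy_1=Z^-_{t_1}$ and $\Phi=f^a_{t_1}$. We claim that
\begin{equation}\label{rough}
\mathcal D:=y_1|\Phi'(z_1)|\ge c\,\delta\,y^{1-s+\nu^2},\qquad
|\Phi'(z_1)|\ge(2^{s/2}-o(1))\,|\Phi'(x_1+2iy_1)| .
\end{equation}
By the upper bound on $|F'|$ in (C1), the points $F(x+iy)$ and $F(x+2iy)$ are at hyperbolic distance $o(1)$. So the chain rule, distortion, (C1) and (C2) give the analogue of \eqref{rough} for $f^a_{t_*}$ at $\rho(x+iy)$. Now $f^a_{t_*}=\Phi\circ f^a_{t_1,t_*}$. By Lemma \ref{linear} with $\vartheta=C/L$ and by \eqref{Vflat}, the map $f^a_{t_1,t_*}$ sends $\rho(x+2iy)$ to $x_1+2iy_1+o(y_1)$. Its derivative at both $\rho(x+iy)$ and $\rho(x+2iy)$ is $(1+o(1))y_1/(\rho y)$. This proves \eqref{rough}.

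\medskip\noindent\textbf{Step 4: tuning the parameter.}
We now find $b=a+o(1)$ and a single trajectory $Z$ on $[0,t_3]$, with parameter $b$, that has the following properties. It satisfies \eqref{profile} and $Z_{t_3}=Z^+_{t_3}$. The point $Z_{t_1}$ is at hyperbolic distance $o(1)$ from $z_1$. Finally, \eqref{rough} holds with $\Phi=f^b_{t_1}$. In case (b) we have $x=x'$, so we take $b=a$ and join $Z^-$ to $Z^+$.

In case (a), let $h$ be real with $|h|\le L^{-3}$. Let $\widetilde Z^\pm$ be the trajectories with parameter $a+h$ such that $\widetilde Z^-_{t_1}=z_1$ and $\widetilde Z^+_{t_3}=Z^+_{t_3}$. Apply Lemma \ref{linear} forward on $[t_1,t_*]$ and backward on $[t_*,t_3]$. In both cases $\overline V_u\le2LU|Z^\pm_u|$. This follows from \eqref{Vflat} and (C3) in the first case, and from \eqref{Vback} and (C4) in the second. So we may take $\vartheta=2UL^{-2}$. Thus $\widetilde Z^\pm/Z^\pm$ and $\widetilde Y^\pm/Y^\pm$ are $1+o(1)$ on these intervals. Let $M^-\ge c/y$ and $M^+\ge0$ be the integrals of $K\,d\ell$ over $[t_1,t_*]$ and $[t_*,t_2]$. Then
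\begin{align*}
\widetilde Z^-_{t_*}&=\rho(x+iy)+h\rho y\,M^-(1+o(1)),\\
\widetilde Z^+_{t_*}&=\rho(x'+iy)-h\rho y\,\big(M^+(1+o(1))+O(L^2U)\big),
\end{align*}
where the last error term is the contribution of $[t_2,t_3]$ to $V$. We have $|x-x'|\le L^{-4}$ and $yL^2U\to0$. So $\Re(\widetilde Z^-_{t_*}-\widetilde Z^+_{t_*})$ has opposite signs at $h=\pm L^{-3}$, and it vanishes for some $h$ in between.

Put $b=a+h$ for this $h$, and let $Z$ be $\widetilde Z^+$ continued back to time $0$. Both points $\widetilde Z^\pm_{t_*}$ have imaginary part $(1+o(1))\rho y$. Hence $Z$ is at hyperbolic distance $o(1)$ from $\widetilde Z^-$ on $[0,t_*]$. On $[0,t_1]$ we have $K^-\le CL^2$ and $|h|L^2U^2\to0$. So Corollary \ref{analytic} applies there with $\tau=o(1)$, starting from $z_1$ or from $x_1+2iy_1$. All the required properties follow.

\medskip\noindent\textbf{Step 5: the blow-up limit.}
Let $\Phi=f^b_{t_1}$ and $M=\int_{t_1}^{t_2}K\,d\ell\ge c/\eps$, computed along $Z$. For $\tau\in[-1,1]$ put $b_\tau=b+\tau/M$. Let $Z^\tau$ be the trajectory with parameter $b_\tau$ and $Z^\tau_{t_3}=w(b_\tau)$. Then $\eta^{b_\tau}(t_4)=Z^\tau_0$. All the estimates below are uniform in $\tau$.

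By (C5), $w(b)$ is at bounded hyperbolic distance from $Z_{t_3}$, and $w(b_\tau)$ is at hyperbolic distance $o(1)$ from $w(b)$. By Corollary \ref{analytic} on $[t_2,t_3]$ and distortion,
\[
Z^0_{t_2}=Z_{t_2}+O(Y_{t_2}),\qquad Z^\tau_{t_2}=Z^0_{t_2}+o(Y_{t_2}).
\]
Apply Lemma \ref{linear} to $Z$, backward on $[t_1,t_2]$. By \eqref{Vback} we have $e_u\le CY_u$, so we may take $\vartheta=C/L$. Use \eqref{Vflat}, and subtract the expansion for $\tau=0$ from the general one. We get
\[
Z^\tau_{t_1}=Z^0_{t_1}-\tau y_1+o(y_1).
\]
The point $Z^0_{t_1}$ is at bounded hyperbolic distance from $z_1$. Every subsequence therefore has a further subsequence along which
\[
\frac{Z^0_{t_1}-x_1}{y_1}\to\omega\in\HH,\qquad
\frac{\Phi(x_1+y_1z)-\Phi(z_1)}{y_1\Phi'(z_1)}\to\psi(z),
\]
where $\psi$ is univalent on $\HH$ and the convergence is locally uniform. By Corollary \ref{analytic}, $(f^{b_\tau}_{t_1})'/\Phi'\to1$ uniformly at bounded hyperbolic distance from $z_1$. Consequently
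\begin{equation}\label{limit}
\frac{\eta^{b_\tau}(t_4)-f^{b_\tau}_{t_1}(z_1)}{y_1\Phi'(z_1)}\longrightarrow\psi(\omega-\tau).
\end{equation}

The map $\psi$ is not a polynomial. If it were, then $\psi'$ would be a polynomial without zeros in $\HH$, which forces $|\psi'(2i)|\ge|\psi'(i)|$. But \eqref{rough} gives $|\psi'(i)|\ge2^{s/2}|\psi'(2i)|$.

On the other hand, Corollary \ref{analytic} shows that $b'\mapsto f^{b'}_{t_1}(z_1)-\Phi(z_1)$ is holomorphic and bounded by a constant in the disc $|b'-b|\le L^{-3}$. So $\tau\mapsto f^{b_\tau}_{t_1}(z_1)$ is within $O(\eps^{(1-3\nu)N})$ of a polynomial of degree $N$. By \eqref{rough},
\[
\mathcal D\ge c\,\eps^{1/\theta+(1+\nu)(1-s+\nu^2)},
\]
so this error is $o(\mathcal D)$ for all large $N$.

Fix such an $N$. Suppose that, along a subsequence, $\tau\mapsto\eta^{b_\tau}(t_4)$ were within $o(\mathcal D)$ of a polynomial of degree at most $N$. Then \eqref{limit} would make $\psi(\omega-\tau)$ a polynomial on $[-1,1]$, and so $\psi$ would be a polynomial. We conclude that
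\[
\liminf\ \mathcal D^{-1}\inf_{\deg P\le N}\ \sup_{|b'-b|\le1/M}|\eta^{b'}(t_4)-P(b')|>0
\]
for all large $N$, and hence for every $N$. Since $1/M\le C\eps$, condition \eqref{theta} gives $M^\sigma\mathcal D\to\infty$ when $\nu$ is small. The proposition follows with $(b_k,h_k,u_k)=(b,1/M,t_4)$. \qed

\begin{thebibliography}{99}

\bibitem{Bef} V. Beffara. The dimension of the SLE curves. \emph{Ann. Probab.} 36 (2008).

\bibitem{BLM} D. Beliaev, T. J. Lyons and V. Margarint. Continuity in $\kappa$ in SLE$_\kappa$ theory using a constructive method and rough path theory. arXiv:2002.08308.

\bibitem{BSM} D. Beliaev, A. Shekhar and V. Margarint. Continuity of zero-hitting times of Bessel processes and welding homeomorphisms of SLE$_\kappa$. arXiv:2004.10262.

\bibitem{FTY} P. K. Friz, H. Tran and Y. Yuan. Regularity of SLE in $(t,\kappa)$ and refined GRR estimates. \emph{Probab. Theory Related Fields} 180 (2021).

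\bibitem{GMS} E. Gwynne, J. Miller and X. Sun. Almost sure multifractal spectrum of Schramm--Loewner evolution. \emph{Duke Math. J.} 167 (2018). arXiv:1412.8764.

\bibitem{JVRW} F. Johansson Viklund, S. Rohde and C. Wong. On the continuity of SLE$_\kappa$ in $\kappa$. \emph{Probab. Theory Related Fields} 159 (2014).

\bibitem{KS} A. Kemppainen and S. Smirnov. Random curves, scaling limits and Loewner evolutions. \emph{Ann. Probab.} 45 (2017).

\bibitem{Law} G. F. Lawler. Dimension and natural parametrization for SLE curves. arXiv:0712.3263.

\bibitem{Pom} Ch. Pommerenke. \emph{Boundary Behaviour of Conformal Maps}. Springer, 1992.

\bibitem{RZ} M. A. Rezaei and D. Zhan. Higher moments of the natural parameterization for SLE curves. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017). arXiv:1412.3700.

\bibitem{RS} S. Rohde and O. Schramm. Basic properties of SLE. \emph{Ann. of Math.} 161 (2005).

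\bibitem{Sch} O. Schramm. A percolation formula. \emph{Electron. Commun. Probab.} 6 (2001).

\bibitem{SW} O. Schramm and D. B. Wilson. SLE coordinate changes. \emph{New York J. Math.} 11 (2005).

\bibitem{Tran} H. Tran. Loewner equation driven by complex-valued functions. arXiv:1707.01023.

\end{thebibliography}

\end{document}
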